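# Density and Crossover in the Two Scale Model for Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the mass–radius law of the stringy phase in the off-lattice form of the John–Singh model, which has a depletion width $\Delta W$ and a drift length $l$. For $l=\Delta W$, a cluster of radius $R$ contains $R+R^2/\Delta W$ particles, up to a factor $(\Delta W)^{o(1)}$, uniformly in $R$. The strings are thus one dimensional below the scale $\Delta W$ and fill the plane with density $(\Delta W)^{-1+o(1)}$ above it. For every $l\le\Delta W$ the asymptotic dimension is two and the density is at least of order $(l\,\Delta W)^{-1/2}$. The main step is a coupling which shows that a row of competing tips cannot survive.

## 1. Introduction

Metal electrodeposits range from dense patterns, through ramified ones, to nearly one dimensional strings [1,2]. Diffusion limited aggregation (DLA) [3] describes the ramified case, and a variant with a finite diffusion length has been applied to porous silicon [4]. John and Singh [5] obtained all these morphologies from one algorithm with two lengths, $\Delta W$ and $l$. Their simulations showed that (i) for $l=\Delta W$ the mass–radius exponent falls towards one as $\Delta W$ grows, (ii) the density of a deposit has a minimum at $l=\Delta W$, and (iii) radial clusters remain scale invariant up to diameters of 1000. No law for the density was derived.

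Related capture rules have been studied since. Nicolás-Carlock *et al.* [6] simulated attraction of finite range to the nearest particle and found that a larger range delays the usual asymptotic scaling. Steinerberger [7] and Burdzy [8] considered attraction of infinite range. Burdzy also analysed the unstable competition between two tips at a corner of the convex hull.

Rigorous work on such models rests largely on Kesten's argument [9], which bounds the mass at a given radius from below. Bosch and Winter [10] extended it to a general class of lattice models. It cannot show that a cluster is sparse. For DLA itself, Dembo and Junge [11] list as open the question whether the radius outgrows that of a compact cluster. We know of no earlier rigorous estimate for the two scale model.

Here we bound the mass of the stringy phase from both sides, with matching exponents. Section 2 defines the model. Section 3 states and proves the results. Section 4 compares them with the simulations.

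## 2. The drift-diffusion model

Write $W=\Delta W$ and assume $W\ge2$, $1\le l\le W$. Particles have unit diameter and are identified with their centres. Let $A$ be the aggregate and $U$ the union of the open discs $B(p,W)$, $p\in A$. The depletion boundary is $\Gamma=\partial U$, including the boundaries of cavities. We use the off-lattice form of the algorithm of Ref. [5], with its nearest-site rule:

(i) A walker is launched from a point of $\Gamma$ chosen uniformly by arc length.

(ii) It performs Brownian motion until its distance from $A$ equals $l$.

(iii) If it stops at $y$ and $p$ is the nearest particle, a *child* of $p$ is added at $p+(y-p)/l$.

The nearest particle is almost surely unique, and particles never overlap. For $l=W$ step (ii) is absent, and the disc of the child contains $B(y,1)$.

We let launches occur in continuous time, at rate $1/W$ per unit length of $\Gamma$. This is rate one per radian of each arc. The *clearance* of a point $z$ is $\operatorname{dist}(z,A)-W$. For growth from a single seed, $N(R)$ is the number of particles when the aggregate first reaches distance $R$ from the seed.

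The letters $c,C$ denote positive absolute constants. We put
$$\lambda=\ln W,\qquad \Lambda=\exp\big(C\sqrt{\lambda\ln\lambda}\,\big)=W^{o(1)},$$
where $C$ may increase from line to line. An event holds *with overwhelming probability* (w.o.p.) if its failure probability decays faster than every power of $W$, uniformly in the other parameters.

For any $r>0$ and any disc $B$ of radius $3r$,
$$\operatorname{length}\{y\in B:\operatorname{dist}(y,A)=r\}\le Cr. \tag{1}$$
Indeed, the sectors joining these arcs to their nearest particles are disjoint, lie in a disc of radius $4r$, and have total area $r/2$ times the length.

## 3. Results

**Theorem 1.** *Let $l=W$ be large.*

*(a) For any finite initial aggregate and any disc of radius $W$, w.o.p. at most $\Lambda W$ particles are ever added in that disc.*

*(b) For growth from a seed and any $R\ge1$, w.o.p.*
$$c\left(R+\frac{R^2}{W}\right)\le N(R)\le\Lambda\left(R+\frac{R^2}{W}\right).$$

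**Theorem 2.** *For $1\le l\le W$ and $R\ge50W$,*
$$\frac{cR^2}{\sqrt{lW}}\le N(R)\le CR^2$$
*except with probability $CR^2e^{-R/3}$. In particular, $\ln N(R)/\ln R\to2$ almost surely as $R\to\infty$.*

The launch rate near any point is bounded, by (1). The upper bound on the mass therefore reduces to showing that the boundary advances quickly everywhere.

**Proposition.** *Let $l=W$ and $\varepsilon=10^{-3}$. Suppose that $z$ has clearance $h\in[1,W]$ at time zero, and let $\tau$ be the first time its clearance is below $(1-\varepsilon^2)h$. Then $\tau\le\Lambda W$ w.o.p., for any initial aggregate.*

Parts A–D prove the Proposition. In them $W$ is large, and configurations are considered only before $\tau$.

### A. Geometry of the front

Take $z=(0,h)$, with a nearest particle at $p_0=(0,-W)$. Put
$$I=[-\varepsilon h,\varepsilon h],\qquad S=I\times[-2\varepsilon^2h,2\varepsilon^2h].$$
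The lower edge of $S$ lies in $B(p_0,W)$ and the upper edge lies outside $U$. Hence any disc $B(p,W)$ meeting $S$ has a boundary point $y\in S$.

Let $r=|z-y|$, so that $1-2\varepsilon^2\le r/h\le1+3\varepsilon^2$, and let $\omega$ be the angle between $z-y$ and $y-p$. Then
$$2Wr(1-\cos\omega)=(W+r)^2-|z-p|^2\le17\varepsilon^2hW,$$
so $\omega\le5\varepsilon$. The vector $z-y$ is within $2\varepsilon$ of the vertical, and the normal to the circle turns by less than $3\varepsilon$ across $I$. Over $I$, the upper semicircle is thus a graph $c_p$ whose normals are within $1/100$ of the vertical. We call such directions *upward*.

The set $\Gamma\cap S$ is the graph of $f=\max_pc_p$. If $x_p$ denotes the abscissa of $p$, differentiation gives
$$(c_q-c_p)'=\kappa\,\frac{x_q-x_p}{W},\qquad 1\le\kappa\le2\quad\text{on }I. \tag{2}$$
The set where $c_p=f$ is therefore an interval, the *span* of $p$. We call $p$ a *tip* if its span has positive length. A *launch on a tip* is a launch from the arc above its span.

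The child $q$ of such a launch has $c_q>c_p$ on $I$, and it raises $f$ by at least one at the launch abscissa. It replaces its parent as a tip, and its span contains that of the parent. Successive replacements form a *lineage*. A lineage *dies* when its current member loses its span in any other way.

**Lemma 1.** *If a launch anywhere on $\Gamma$ produces a tip whose span is interior to $I$, then it is a launch on a tip, and it changes $U$ only inside $S$.*

*Proof.* Let the new tip be $q=p+e$, with $|e|=1$. At the ends of its span, its circle crosses those of older particles $p_\pm$. The vectors $p_\pm-q$ have length at most $W/50$, and point right and left to within $1/100$.

Let $y\in B(q,W)$ be a point not previously in $U$. It is nearer to $q$ than to $p_\pm$, so its abscissa is within $0.03W$ of $x_q$. It lies outside $B(p,W)$, so $|y-q|\ge W-1$. Thus $y-q$ points almost straight up or down.

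The launch point is such a $y$, so the same holds for $e$. If $e$ pointed down, $B(p,W)$ would cover the arc of $q$. Hence $e$ points up, and $B(p,W)$ excludes the lower alternative for every $y$.

So $y$ lies just under the upper semicircle of $q$. It must lie over the span of $q$, since otherwise it belongs to $B(p_+,W)$ or $B(p_-,W)$. It cannot lie below $S$, since it would then belong to $B(p_0,W)$. Thus $y\in S$, and this applies in particular to the launch point. ∎

Write $e(\theta)=(\sin\theta,\cos\theta)$. Let $p,q$ be consecutive tips from left to right, with $w=q-p$ and *separation* $s=|w|$. Their arcs meet at $p+We(\theta_+)=q+We(\theta_-)$. Differentiating this relation gives
$$d\theta_\pm=-\frac{e(\theta_\mp)\cdot dw}{s\cos\frac12(\theta_+-\theta_-)}.$$
Suppose $w,w'$ both arise from consecutive tips, and $w'-w$ is a sum of $n$ upward unit vectors. Both $w$ and $w'$ are within $1/100$ of the horizontal, so the length varies by less than one percent along the segment between them. Integration yields
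$$\frac{n}{2s}\le\theta_\pm(w)-\theta_\pm(w')\le\frac{2n}{s}, \tag{3}$$
where $s$ may be either of the two lengths.

### B. Instability of a row of tips

Put $K=\lceil\lambda^9\rceil$ and $L=\lceil400\lambda^2\rceil$. Fix a length $a\le W/K$ and let $\alpha=2a/W$.

A *chain* consists of consecutive tips labelled $-L,\dots,L+1$, whose spans are interior to $I$ and have length at most $a$. Each of its arcs subtends an angle at most $\alpha$. Tips $0$ and $1$ are the *central pair*, and the common end of their spans is the *centre*. We follow a chain through its lineages. It *breaks* when their current members cease to form a chain, or at time $\tau$.

**Lemma 2.** *Let a configuration $Y$ contain a chain whose central pair has separation at most $s\le W$. Let $X$ result from one launch on that pair. Let $v$ be the probability that the chain survives a further time $12s\lambda$, with $v=0$ if it is already broken. Then $\min\{v(X),v(Y)\}\le0.6$.*

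*Proof.* By symmetry, assume that the launch was on tip $0$. We may also assume that it did not break the chain. Couple the two evolutions as follows.

A direction belonging to the arc of tip $j$ in both copies is used for simultaneous launches on that tip. A direction present in only one copy is used in that copy alone. Let $n_j$ count these unmatched launches, starting with $n_0=1$. Launches on the rest of $\Gamma$ are made at the same points in both copies. Stop at the first time $\zeta$ when either chain breaks or $n_j>0$ for some $|j|=L-1$.

This prescription is consistent. By Lemma 1, before $\zeta$ each copy of $U$ is the union of a common set and the parts in $S$ of the discs of the current chain members. The two outermost members on each side coincide in the two copies. By (2), no inner member is exposed beyond them. The boundaries therefore differ only along the chain.

We claim that the positions of tip $j$ satisfy
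$$p_j^X-p_j^Y=(-1)^j\times(\text{a sum of }n_j\text{ upward unit vectors}). \tag{4}$$
This holds initially. While it holds, (3) shows that the directions of an even tip in $X$ include its directions in $Y$, and that the reverse holds for an odd tip. Unmatched launches thus occur in $X$ for even $j$ and in $Y$ for odd $j$. This preserves (4).

Put $m_j=n_j+n_{j+1}$, and let $s_j$ be the separation of tips $j,j+1$ in $Y$. By (3), $n_j$ increases at a rate between $1/2$ and $2$ times
$$\frac{m_{j-1}}{s_{j-1}}+\frac{m_j}{s_j}. \tag{5}$$
All arcs have angle at most $\alpha$, so (3) also gives
$$m_j\le2\alpha s_j<W\qquad\text{before }\zeta. \tag{6}$$

Let $s_*$ be the least separation $s_j$ seen so far while $m_j>0$. For $\sigma=s,s/2,s/4,\dots$, call the period before $\zeta$ in which $\sigma/2<s_*\le\sigma$ a *stage*. There are at most $2\lambda$ stages.

*Duration of a stage.* At its start some pair has $m_j>0$ and $s_j\le\sigma$. By (6), $\sigma\ge1/(2\alpha)\ge K/4$. This pair receives launches at rate at most $2\alpha$, and each changes $s_j$ by at most one. So $s_j\le2\sigma$ for a time $6\sigma\lambda$, except with probability $e^{-\sigma}\le W^{-2}$.

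Meanwhile $m_j$ increases at rate at least $m_j/(2\sigma)$, by (5). A pure birth process with these rates, started from one, is geometric with mean $W^3$ at time $6\sigma\lambda$. It is then below $W$ with probability at most $W^{-2}$. By (6), the stage lasts at most $6\sigma\lambda$, except with probability $2W^{-2}$.

*Spread during a stage.* The rate for $n_j$ is at most $(4/\sigma)(n_{j-1}+2n_j+n_{j+1})$. Let $i$ be the largest $|j|$ with $n_j>0$ at the start of the stage, and put
$$Z=\sum_jn_je^{|j|-i}.$$
Initially $Z\le4W$. Stopped at the end of the stage, its mean grows at exponential rate at most $30/\sigma$, and so is at most $4W^{181}$ at time $6\sigma\lambda$. By Markov's inequality, an unmatched launch reaches $|j|\ge i+184\lambda$ in this time with probability at most $4W^{-3}$.

Now sum over the stages. With probability $1-o(1)$, we have $\zeta\le12s\lambda$ and no unmatched launch has passed $|j|=368\lambda^2<L-1$. One of the chains has then broken. Hence $v(X)+v(Y)\le1+o(1)$. ∎

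**Lemma 3.** *Consider a chain whose central pair initially has separation $s$. W.o.p., until it breaks, the launches on that pair fall in at most $\lambda^2$ time intervals of length $24s\lambda$, and its centre travels at most $a\lambda^5$.*

*Proof.* Use Lemma 2 with $2s$ in place of $s$, until the chain breaks or the separation leaves $[s/2,2s]$. Start a *trial* of duration $24s\lambda$ at the first moment when $v\le0.6$, and repeat this rule after each trial.

By Lemma 2, $v\le0.6$ either just before or just after every launch on the central pair. All these launches therefore belong to trials. Each trial breaks the chain with conditional probability at least $0.4$, so w.o.p. there are at most $\lambda^2$ trials. By the Poisson tail bound, w.o.p. each contains at most $(1+\alpha s)\lambda^2$ such launches.

If the first of these launches leaves the chain intact, (3) gives $\alpha s\ge1/2$. Their total number is then at most $3\alpha s\lambda^4<s/2$, so the separation never leaves $[s/2,2s]$. By (3), each moves the centre by at most $4W/s$. The total distance is at most $24a\lambda^4$. ∎

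### C. Coarsening

Put
$$J=\big\lceil\sqrt{\lambda/\ln\lambda}\,\big\rceil,\qquad b_i=\frac{2\varepsilon h}{K(3K)^i}\quad(0\le i\le J).$$
The following two statements hold together w.o.p.

(G1) The conclusion of Lemma 3 holds for every chain present at any time, for each $a\in\{b_0,\dots,b_J\}$.

(G2) Every rectangle of area $W\lambda^2$ in $I\times[0,\min(\tau,W^2))$ contains the abscissa and time of a launch on a tip.

For (G1), note that only $CW^2$ particles can ever have discs meeting $S$. This bounds both the number of changes of $f$ and the number of tips. Apply Lemma 3 at time zero and after each change, and take a union bound.

For (G2), these launches dominate a Poisson process of intensity $1/W$. Each rectangle in question contains one of a fixed family of $W^{O(1)}$ rectangles of area at least $W\lambda^2/4$. Each of those is empty with probability at most $e^{-\lambda^2/4}$.

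Assume (G1) and (G2) through the end of Part D. The argument is now deterministic, and all time intervals are assumed to end before $\min(\tau,W^2)$.

**Lemma 4.** *Let $a\in\{b_0,\dots,b_J\}$, let $F\subset I$ be an interval of length $Ka$, and let $D\ge W/(Ka)$. Suppose that, for a time $KD$, the abscissae $x_p$ of all tips whose spans meet $F$ lie in a fixed interval of length $D$. Then at some moment in this time, one span contains a subinterval of $F$ of length $a$.*

*Proof.* Suppose not. Define the *position* of a lineage as the right end of its span. A lineage positioned in the middle half of $F$ is tip $0$ of a chain inside $F$. By Lemma 1, no lineage begins there, and such a chain can break only through the death of a member. We say that the lineage *witnesses* that death.

No point $x$ in the middle half of $F$ stays in the span of one particle $p$ for a time $4D\lambda^2$. Indeed, (G2) supplies a launch within $W/(4D)$ of $x$. Its child $q$ has $c_q-c_p\ge1$ at the launch abscissa, and (2) gives $c_q(x)>c_p(x)$.

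The span of a fixed particle can only shrink. So tip $0$ of an unbroken chain receives a launch at least once in every time $4D\lambda^2$. Combine this with (G1), where $s\le2D$. Between witnessed deaths, a lineage in the middle half spends at most time $D\lambda^5$ and travels at most $a\lambda^5$. At a witnessed death its position changes by at most $a$.

Let $T$ be the end of the time interval, and put
$$\delta=10La\lambda^5,\qquad\delta'=10LD\lambda^5.$$
Let $\nu_k$ count the lineages positioned within $k\delta$ of the midpoint of $F$ at some time in $[T-k\delta',T]$. For $k\le4\lambda$ we have $k\delta<Ka/4$ and $k\delta'<KD$. Also $\nu_1\ge1$.

Trace a lineage counted in $\nu_k$ backwards through $4L+4$ witnessed deaths. This takes less than time $\delta'$. The lineage and its chain remain within $\delta$ of the position from which the tracing began. All the dying lineages are therefore counted in $\nu_{k+1}$.

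A lineage dies only once, and its death has at most $2L+2$ witnesses. Hence $\nu_{k+1}\ge2\nu_k$. At $k=\lfloor4\lambda\rfloor$ this gives at least $W^{4\ln2}/4$ lineages, exceeding the $CW^2$ available particles. ∎

### D. Advance of the front

Lemma 4 produces a wide tip, but that tip might soon be lost. The next lemma shows that the front advances in either case. Put
$$M=\lceil(3W)^{1/J}\rceil,\qquad T_k=K(45K^2)^kM^{k+1}.$$
Our choice of $J$ gives $M\le\Lambda$ and $T_k\le\Lambda M^k$ for $k\le J$.

**Lemma 5.** *Suppose that a span contains an interval $F$ of length $b=b_i$, and that $i+k\le J$. Within a further time $T_kW/b$, the mean of $f$ over $F$ rises by at least $M^k/3$.*

*Proof.* Let $p$ be the owner of the span. For $k=0$, (G2) gives a launch over the middle third of $F$. Its child $q$ has $c_q-c_p\ge1$ at that abscissa. By (2), this inequality holds on at least one third of $F$.

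Assume the lemma for $k$, and suppose that the mean rise stays below $M^{k+1}/3$. If the span of a tip $q$ meets the middle third of $F$, then $c_q\ge c_p$ somewhere there. By (2), the area gained over $F$ is at least $|x_q-x_p|b^2/(18W)$. Thus
$$|x_q-x_p|\le6M^{k+1}W/b.$$

Lemma 4 therefore applies to the middle third, with $D=12M^{k+1}W/b$. In every time $KD$, some span contains an interval of length $b'=b/(3K)$ there. By induction, an area $b'M^k/3$ is gained in a further time $T_kW/b'$.

After $3KM$ successive cycles, the area gained is at least $bM^{k+1}/3$. The time used is at most
$$3KM\,(12KM^{k+1}+3KT_k)\,\frac Wb\le T_{k+1}\frac Wb.$$
This contradicts the supposition and completes the induction. ∎

*Proof of the Proposition.* Suppose that $\tau>\Lambda W$. Lemma 4 applies with $F=I$ and $D=500W$. By time $500KW$, some span contains an interval of length $b_0$.

Take the least $k$ with $M^k\ge3h$. Then $k\le J$ and $M^k\le3hM$. By Lemma 5, $f$ rises somewhere by $h$ in a further time $T_kW/b_0$. The total time is at most $\Lambda W<W^2$ if the constant in $\Lambda$ is large enough. But the graph of $f$ stays in $S$ before $\tau$, a contradiction. ∎

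### E. Mass of the stringy phase

*Proof of Theorem 1(a).* It suffices to count launches in the concentric disc $B$ of radius $2W$. Start when $\Gamma$ first meets $B$. All points within distance one of $B$ then have clearance at most $5W$.

Apply the Proposition repeatedly to such a point. When its clearance exceeds $W$, apply it instead to the point of clearance $W$ on the segment to its nearest particle. This reduces the original clearance by at least $\varepsilon^2W$. After $O(\lambda)$ applications the clearance is at most one, w.o.p.

Take a union bound over the integer points. W.o.p., after time $\Lambda W$ every point of $B$ has clearance at most two. By (1), the launch rate in $B$ is at most $C$, so w.o.p. at most $\Lambda W$ launches have occurred there.

All later launch points are at mutual distance at least one, since each launch covers a unit disc about its launch point. Discs of radius $1/2$ about those in $B$ are disjoint. They lie in the shell where the present clearance is between $-1/2$ and $5/2$. By (1) and the coarea formula, this shell has area at most $CW$ near $B$. At most $CW$ further launches are therefore possible. ∎

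*Proof of Theorem 1(b).* The lower bound follows from $N(R)\ge R$ for $R<50W$, and from Theorem 2 otherwise.

For $R\ge\varepsilon^2W$, cover the disc of radius $R$ by $CR^2/W^2$ discs of radius $W$. Each can hold at most $CW^2$ particles. Apply Markov's inequality to the number of discs that violate (a). W.o.p. they contribute less than $R^2/W$ particles in total, so $N(R)\le\Lambda R^2/W$.

For $R<\varepsilon^2W$, use Parts A–D with $p_0$ the seed and $h=W$. The span of the seed is all of $I$, and $\tau$ cannot occur before the radius reaches $R$. Take the least $k$ with $M^k\ge6R$. By Lemma 5, w.o.p. within time $\Lambda R$ either $\tau$ occurs or $f$ rises somewhere by $2R$. In both cases the radius has reached $R$. Until then the total launch rate is at most $C$, so $N(R)\le\Lambda R$ w.o.p. ∎

### F. Arbitrary drift length

*Proof of Theorem 2.* The upper bound follows from packing. For the lower bound we estimate the growth probability of one particle and then use Kesten's counting argument [9].

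Let $\mathcal T$ be the tree of segments joining children to parents, and suppose its radius is at least $20W$. Fix $p\in A$ and put $\mathcal T'=\mathcal T\setminus B(p,2W)$. Let $u(x)$ be the probability that Brownian motion from $x$ reaches the closed disc of radius $W$ about $p$ before $\mathcal T'$. Let $V$ be the set of points within $2W$ of $A$.

Within distance $12W$ of each point of $V$ there is a connected piece of $\mathcal T'$ of diameter at least $W$. Brownian motion hits it within time $W^2$ with probability at least $c$. The expected time spent in $V$ before hitting $\mathcal T'$ is therefore at most $CW^2$, from any starting point.

Let $g$ be the Green function of the complement of $\mathcal T'$. A path that reaches distance $W$ from $p$ spends expected time at least $cW^2$ in $B(p,2W)$ before it is killed. Hence
$$u(x)\le\frac C{W^2}\int_{B(p,2W)}g(x,x')\,dx'.$$
By the symmetry of $g$, we obtain $\int_Vu\le CW^2$.

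For $y\in\Gamma\setminus B(p,2W)$, the value $u(y)$ equals the mean of $u$ over $B(y,W/2)$. Use (1) for these points, and $u\le1$ with (1) for the remaining ones. This gives
$$\int_\Gamma u\le CW. \tag{7}$$

We now use the Beurling estimate [12]. If a continuum joins the circles of radii $l$ and $W$ about $p$, Brownian motion started on the outer circle reaches the inner one before the continuum with probability at most $C\sqrt{l/W}$. A walker never touches $\mathcal T$ before it is stopped. By (7), the next particle is therefore a child of $p$ with probability at most $C\sqrt{lW}/\operatorname{length}(\Gamma)$.

The length of $\Gamma$ is at least the radius. Once the radius has reached $R/2$, this probability is thus at most $\rho=C\sqrt{lW}/R$.

To reach $R$, one of the at most $CR^2$ particles then present must acquire a line of $n=\lceil R/3\rceil$ successive new descendants. The expected number of such lines in the next $N$ additions is at most
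$$CR^2\binom Nn\rho^n\le CR^2\left(\frac{eN\rho}{n}\right)^n.$$
Taking $N=\lfloor n/(e^2\rho)\rfloor$ proves the stated bound. The almost sure limit follows from the Borel–Cantelli lemma over integer $R$ and the monotonicity of $N(R)$. ∎

## 4. Discussion

Theorem 1 gives a precise form to the drift of the mass–radius exponent seen in Ref. [5]. For $l=W\to\infty$ and $R=W^x$ with fixed $x>0$,
$$\frac{\ln N(R)}{\ln R}\longrightarrow\max\left\{1,\;2-\frac1x\right\}$$
in probability. Intermediate exponents thus arise from a crossover at $R=W^{1+o(1)}$. Theorem 2 shows that, in the model defined here, radial growth is eventually two dimensional for every finite $W$ and $l\le W$. A fractal exponent measured at finite size cannot persist.

The theorems also locate the density minimum. At large radii, $N(R)/R^2$ equals $W^{-1+o(1)}$ for $l=W$. For $l\le W^{1-\eta}$, with any fixed $\eta>0$, it is at least $cW^{-1+\eta/2}$. Over the range $1\le l\le W$, the minimum therefore lies at $l=W^{1-o(1)}$.

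The mechanism behind the sparseness is competition between neighbouring tips. Such competition is familiar from Laplacian needle growth [13] and, for two tips, from Ref. [8]. The alternating signs in (4) adapt the change of variables that makes a competitive tridiagonal system cooperative [14]. Here they lead to a quantitative statement for arbitrary irregular fronts, with no assumption on the rest of the aggregate.

Several questions remain. The constants have not been optimized, and Theorem 1 is asymptotic in $W$, so it gives no numerical prediction for the widths simulated in Ref. [5]. We have not removed the factor $\Lambda$, nor found a matching upper bound on the density for $l<W$. With the nearest-site rule, $l>W$ gives the same process as $l=W$. The dendritic phase, which requires the radial selection rule of Ref. [5], lies outside this analysis.

## References

[1] Y. Sawada, A. Dougherty and J. P. Gollub, Phys. Rev. Lett. **56**, 1260 (1986).

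[2] D. Grier, E. Ben-Jacob, R. Clarke and L. M. Sander, Phys. Rev. Lett. **56**, 1264 (1986).

[3] T. A. Witten and L. M. Sander, Phys. Rev. Lett. **47**, 1400 (1981).

[4] R. L. Smith and S. D. Collins, Phys. Rev. A **39**, 5409 (1989).

[5] G. C. John and V. A. Singh, *A two scale model for aggregation and etching*, arXiv:patt-sol/9512001.

[6] J. R. Nicolás-Carlock, J. L. Carrillo-Estrada and V. Dossetti, Sci. Rep. **6**, 19505 (2016); arXiv:1507.00783.

[7] S. Steinerberger, *Random growth via gradient flow aggregation*, arXiv:2309.14313.

[8] K. Burdzy, *Ballistic aggregation displays self-organized criticality*, arXiv:2508.08613.

[9] H. Kesten, J. Phys. A **20**, L29 (1987).

[10] T. Bosch and S. Winter, *On the radial growth of ballistic aggregation and other aggregation models*, arXiv:2308.13193.

[11] A. Dembo and M. Junge, *Diffusion-limited aggregation: boundary, vacancies and shape exclusion*, arXiv:2610.37625.

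[12] G. F. Lawler, *Conformally Invariant Processes in the Plane* (American Mathematical Society, 2005), Sec. 3.8.

[13] J. Krug, K. Kassner, P. Meakin and F. Family, Europhys. Lett. **24**, 527 (1993).

[14] J. Smillie, SIAM J. Math. Anal. **15**, 530 (1984); H. L. Smith, SIAM J. Math. Anal. **22**, 1102 (1991).
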